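\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\GW}{{\rm GW}}
\newcommand{\GWI}{{\rm GWI}}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\eqd}{\overset{\rm (d)}{=}}

\begin{document}

\title{Growth of Galton-Watson trees by dilation:\\
a short proof for lifetimes and immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao and Winkel determined which Galton-Watson forests, with general lifetimes and renewal
immigration, belong to a family that is consistent under Bernoulli leaf colouring. We give one
short proof of their theorems and of the theorem of Duquesne and Winkel on which they rely.
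Multiplying the transforms of the offspring and immigration laws by the transforms of the
corresponding renewal measures gives a function $S(r)$ on which reduction acts as a dilation
$r\mapsto xr$. A consistent family is then a single function viewed at all scales, and the
characterisation is read off from the signs of its Taylor coefficients.

\emph{AMS subject classification: 60J80.}
\end{abstract}

\section{Introduction}

A Galton-Watson tree records the descent of a population whose members reproduce independently
according to a common law. If some of its leaves are sampled at random, their ancestors form
another Galton-Watson tree. This paper concerns the trees for which the sampling can be undone
indefinitely. We work with the following objects, as in Cao and Winkel \cite{CaW}.
\begin{itemize}
\item In a \emph{$\GW(q,\kappa)$-tree}, offspring numbers have law $q$ on $\{0,1,\ldots\}$,
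  lifetimes have law $\kappa$ on $(0,\infty)$, and all are independent. The standing
  assumptions of \cite{CaW,DuW} are $q(0)>0$ and $q(1)=0$.
\item A \emph{$\GW(q,\kappa,\beta)$-bush} is a list of independent such trees whose length is
  Poisson with mean $\beta>0$.
\item In a \emph{$\GWI(q,\kappa,\eta,\chi)$-forest}, groups of immigrants arrive after
  independent waiting times with law $\chi$ on $(0,\infty)$. The groups have independent sizes
  with law $\eta$ on $\{1,2,\ldots\}$, and each immigrant starts an independent
  $\GW(q,\kappa)$-tree.
\end{itemize}
We call $M=(q,\kappa,\eta,\chi,\beta)$ a \emph{model}. An \emph{$M$-population} is a pair
$W=(B,F)$ of a bush and an independent forest with these parameters. For $\theta\in(0,1)$, its
\emph{reduction} $W^{[\theta]}$ is formed in two steps.
\begin{itemize}
\item \emph{Colouring.} Leaves are black with probability $\theta$, independently. Ancestors
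  of black leaves are black too. All other individuals are deleted.
\item \emph{Merging.} Any individual left with one child is merged with that child, and their
  lifetimes are added. Any immigration time left with an empty group is deleted.
\end{itemize}
This is the $(1-\theta)$-reduction of \cite{CaW}. We shall see that $W^{[\theta]}$ is an
$M^{[\theta]}$-population for a model $M^{[\theta]}$. A family of models
$(M_\lambda)_{\lambda>0}$ is \emph{consistent} if $M_\mu=M_\lambda^{[\mu/\lambda]}$ whenever
$\mu<\lambda$. A family of populations on one probability space is \emph{consistent} if
$(W_\mu,W_\lambda)\eqd(W_\lambda^{[\mu/\lambda]},W_\lambda)$ whenever $\mu<\lambda$. We use the
same terms for shorter lists of parameters, and for bushes or forests alone. The level $\mu=0$
needs a convention and is added in Section \ref{seczero}.

In terms of the generating functions $\varphi_q$ and $\varphi_\eta$, put
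\begin{equation}\label{transforms}
\psi(r)=\varphi_q(1-r)-(1-r),\qquad \phi(r)=1-\varphi_\eta(1-r),\qquad 0\le r\le1.
\end{equation}
These are $\widetilde\psi$ and $\widetilde\phi$ in \cite{CaW}. If $\kappa$ has Laplace transform
$\widehat\kappa$, put $U_\kappa(s)=\widehat\kappa(s)/(1-\widehat\kappa(s))$, $s>0$. This is the
Laplace transform of the renewal measure $\sum_{n\ge1}\kappa^{*n}$, and it determines $\kappa$.
Call $\kappa$ \emph{$\alpha$-divisible} if it is the law of $X_1+\cdots+X_G$, where the $X_j$ are
i.i.d.\ and $G$ is independent with $\bP(G=n)=\alpha(1-\alpha)^{n-1}$, $n\ge1$. There is one
condition for each of the four laws in a model.
\begin{itemize}
\item[$({\rm C}_q)$] For some $b\in\bR$, $a\ge0$ and measure $\Pi$ with
  $\int(1\wedge y^2)\Pi(dy)<\infty$,
  \begin{equation}\label{lkpsi}
  \psi(r)=br+ar^2+\int_{(0,\infty)}\big(e^{-ry}-1+ry\mathbf 1_{\{y<1\}}\big)\Pi(dy).
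  \end{equation}
\item[$({\rm C}_\eta)$] For some $d\ge0$ and measure $\Lambda$ with
  $\int(1\wedge y)\Lambda(dy)<\infty$,
  \begin{equation}\label{lkphi}
  \phi(r)=dr+\int_{(0,\infty)}(1-e^{-ry})\Lambda(dy).
  \end{equation}
\end{itemize}
The right-hand sides are holomorphic for ${\rm Re}\,r>0$, so they extend $\psi$ and $\phi$
unambiguously to $[0,\infty)$. The other two conditions refer to these extensions, with
$1/\infty=0$.
\begin{itemize}
\item[$({\rm C}_\kappa)$] $\kappa$ is $\alpha$-divisible whenever $1/\psi'(\infty)<\alpha<1$.
\item[$({\rm C}_\chi)$] $\chi$ is $\alpha$-divisible whenever $1/\phi(\infty)<\alpha<1$.
\end{itemize}

Duquesne and Winkel \cite[Theorem 4.2]{DuW} showed that $({\rm C}_q)$ characterises the
offspring laws that occur in consistent families. Building on this, Cao and Winkel treated
lifetimes \cite[Theorem 2]{CaW} and immigration \cite[Theorem 3]{CaW}, and stated the
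combination of the two in \cite[Section 4.3]{CaW}. We prove all these results at once, in the
following form.

\begin{theo}\label{main}
For any model $M$, the three statements below are equivalent.
\begin{enumerate}
\item[\rm(i)] $M=M_1$ for some consistent family of models $(M_\lambda)$.
\item[\rm(ii)] For each $\lambda>1$ there is a model $M_\lambda$ with
  $M_\lambda^{[1/\lambda]}=M$.
\item[\rm(iii)] Conditions $({\rm C}_q)$, $({\rm C}_\eta)$, $({\rm C}_\kappa)$ and
  $({\rm C}_\chi)$ hold.
\end{enumerate}
The models $M_\lambda$ in {\rm(i)} and in {\rm(ii)} are then unique. With $\ell=\ell_\lambda$ the
solution of $\psi(\ell)=\lambda\psi(1)$, they are given by
\begin{equation}\label{family}
\begin{gathered}
\psi_\lambda(r)=\frac{\psi(\ell r)}{\ell\psi'(\ell)},\qquad
U_{\kappa_\lambda}=\psi'(\ell)U_\kappa,\\
\phi_\lambda(r)=\frac{\phi(\ell r)}{\phi(\ell)},\qquad
U_{\chi_\lambda}=\phi(\ell)U_\chi,\qquad \beta_\lambda=\ell\beta.
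\end{gathered}
\end{equation}
Moreover, there is a consistent family $(W_\lambda)$ of $M_\lambda$-populations.
\end{theo}

\begin{coro}[Theorem 2 of \cite{CaW}]\label{life}
A pair $(q,\kappa)$ is the member at level $1$ of a consistent family of pairs if and only if
$({\rm C}_q)$ and $({\rm C}_\kappa)$ hold. In that case each $\beta_1=\beta>0$ gives exactly one
consistent family $(q_\lambda,\kappa_\lambda,\beta_\lambda)$, and it is realised by a consistent
family of bushes. Here $q_\lambda$ is determined by $q$, $\kappa_\lambda$ by $(q,\kappa)$, and
$\beta_\lambda$ by $(q,\beta)$.
\end{coro}

\begin{coro}[Theorem 3 of \cite{CaW}]\label{imm}
A pair $(q,\eta)$ is the member at level $1$ of a consistent family of pairs if and only if
$({\rm C}_q)$ and $({\rm C}_\eta)$ hold. In that case any rates $c_1=c>0$ and $h_1=h>0$ give
exactly one consistent family $(q_\lambda,\Exp(c_\lambda),\eta_\lambda,\Exp(h_\lambda))$, and it
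is realised by a consistent family of forests. Here $q_\lambda$ is determined by $q$ and
$\eta_\lambda$ by $(q,\eta)$, while $c_\lambda=c\psi'(\ell_\lambda)$ and
$h_\lambda=h\phi(\ell_\lambda)$.
\end{coro}

The proof rests on the \emph{profile} of a model, which we define as
\begin{equation}\label{profile}
S(r)=\Big(\frac{\psi(r)}{r}\,U_\kappa,\ \ \phi(r)\,U_\chi,\ \ \beta r\Big),\qquad 0<r\le1.
\end{equation}
Colouring turns $S(r)$ into $S(xr)$, where $x$ is the probability that a tree has a black leaf.
Merging does not change $S$.

This observation replaces most of the argument in \cite{CaW}. That argument starts from the
theorem of \cite{DuW}. For lifetimes, it computes the parameter of a geometric law, iterates a
two-colour branching identity, constructs the levels above and below $1$ separately, and joins
them by transitivity and uniqueness of geometric divisors. Immigration has a second proof,
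through an inversion formula for $\varphi_\eta$. In terms of profiles, reductions are composed
and inverted by multiplying and dividing numbers. All levels and all parameters are handled
together, and the theorem of \cite{DuW} is obtained along the way.

Several ingredients are borrowed, although we include their proofs. The equation for $x$, the
reduced offspring law and the formulas for $\psi_\lambda$ and $\beta_\lambda$ are due to
\cite{DuW}, where offspring laws satisfying (ii) are called infinitely extensible. See
\cite{PiW} for the binary case and \cite{DuW2} for general hereditary reductions with
exponential lifetimes. The formula for $\phi_\lambda$ is from \cite{CaW}. Analytic continuation
followed by Bernstein's theorem is the method of \cite{DuW,CaW}, and \cite{CaW} also obtains the
coupling from Kolmogorov's theorem. Thinning of renewal processes goes back to R\'enyi
\cite{Ren}, its inversion was studied by Yannaros \cite{Yan}, and geometric infinite
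divisibility was introduced in \cite{KMM}. Our contribution is the profile and the shorter
proof that it allows. We do not revisit the limit theorems of \cite{CaW}.

Section \ref{secprel} collects elementary facts about the transforms. Section \ref{secproof}
proves Theorem \ref{main}. Section \ref{seccor} deduces the corollaries and treats level $0$.

\section{Preliminaries}\label{secprel}

\subsection{Trees with lifetimes and geometric sums}

Trees are rooted and ordered, and their individuals are named by finite words of positive
integers \cite{Nev}. A $\GW(q,\kappa)$-tree is characterised by the \emph{branching property}:
the offspring number and lifetime of the root have law $q\otimes\kappa$ and, given these, the
subtrees of its children are independent copies of the whole tree. Indeed, this fixes the law
of the first $n$ generations by induction on $n$.

The summands in the definition of $\alpha$-divisibility are necessarily positive, since
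$\bP(G=1)>0$. If they have law $\kappa$, the law $\kappa^{(\alpha)}$ of their sum has Laplace
transform $\alpha\widehat\kappa/(1-(1-\alpha)\widehat\kappa)$. Equivalently,
\begin{equation}\label{geo}
U_{\kappa^{(\alpha)}}=\alpha U_\kappa,\qquad 0<\alpha\le1.
\end{equation}
Hence, for $t>0$,
\begin{equation}\label{div}
tU_\kappa=U_{\kappa'}\mbox{ for some law $\kappa'$ on $(0,\infty)$}
\iff t\le1\mbox{ or $\kappa$ is $(1/t)$-divisible.}
\end{equation}

\subsection{Reading a model from its profile}\label{secread}

Every model satisfies
$$\psi(0)=\phi(0)=0,\qquad \psi(1)=q(0)>0,\qquad \psi'(1)=\phi(1)=1.$$
The function $\psi$ is convex on $[0,1]$, and on $[0,\infty)$ under $({\rm C}_q)$. Let
$\gamma\in[0,1)$ be its largest zero. Then $\psi\le0$ on $[0,\gamma]$ and
$\psi'(r)\ge\psi(r)/r>0$ for $r>\gamma$, so $\psi$ takes no positive value twice. Under
$({\rm C}_q)$ we have $\psi(\infty)=\infty$, and $\lambda\mapsto\ell_\lambda$ is an increasing
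bijection from $(0,\infty)$ to $(\gamma,\infty)$ with $\ell_1=1$.

Whenever $\psi$ and $\phi$ are continued analytically beyond $1$, we continue $S$ by
\eqref{profile}.

\begin{lemm}\label{read}
Suppose that $S$ is defined on $(0,\ell]$. A model $M_\lambda$ has profile $r\mapsto S(\ell r)$
if and only if it satisfies \eqref{family}. In particular, taking $\ell=1$, a model is
determined by its profile.
\end{lemm}

\begin{proof}
Equality of the profiles means that $\beta_\lambda=\ell\beta$ and
$$\psi_\lambda(r)U_{\kappa_\lambda}=\ell^{-1}\psi(\ell r)U_\kappa,\qquad
\phi_\lambda(r)U_{\chi_\lambda}=\phi(\ell r)U_\chi .$$
Differentiate the first identity at $r=1$ and evaluate the second at $r=1$. This gives
$U_{\kappa_\lambda}$ and $U_{\chi_\lambda}$, and division gives $\psi_\lambda$ and
$\phi_\lambda$. The converse is immediate.
\end{proof}

\subsection{Branching and immigration mechanisms}

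The functions \eqref{transforms} are analytic on $(0,2)$. Generating functions have nonnegative
derivatives on $[0,1)$, so on $(0,1]$ we have
\begin{equation}\label{signs}
(-1)^k\psi^{(k)}\ge0\quad(k\ge2),\qquad (-1)^{k-1}\phi^{(k)}\ge0\quad(k\ge1).
\end{equation}
At $r=1$ these quantities equal $k!\,q(k)$ and $k!\,\eta(k)$. We use Bernstein's theorem
\cite[Section XIII.4]{Fel}: a smooth function $f$ on $(0,\infty)$ with $(-1)^kf^{(k)}\ge0$ for
all $k\ge0$ is the Laplace transform of a measure on $[0,\infty)$. The following consequence is
standard.

\begin{lemm}\label{bern}
Conditions $({\rm C}_q)$ and $({\rm C}_\eta)$ hold if and only if $\psi$ and $\phi$ continue
analytically to $(0,\infty)$ and satisfy \eqref{signs} there. In that case $\phi$ is strictly
increasing, and $\psi'$ is strictly increasing unless it is identically $1$.
\end{lemm}

\begin{proof}
Differentiating \eqref{lkpsi} and \eqref{lkphi} gives
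\begin{equation}\label{der}
\psi''(r)=2a+\int y^2e^{-ry}\Pi(dy),\qquad \phi'(r)=d+\int ye^{-ry}\Lambda(dy).
\end{equation}
This implies \eqref{signs} and, as $\psi'(1)=\phi(1)=1$, the last assertion. Conversely,
\eqref{signs} and Bernstein's theorem give \eqref{der} for some $a,d\ge0$ and measures
$\Pi,\Lambda$ on $(0,\infty)$. Taking derivatives at $r=1$ and summing, we get
$$\int(1-e^{-y}-ye^{-y})\Pi(dy)\le\sum_{k\ge2}q(k)\le1,\qquad
\int(1-e^{-y})\Lambda(dy)\le\sum_{k\ge1}\eta(k)=1.$$
The integrands are comparable to $1\wedge y^2$ and $1\wedge y$. So the integrals in
\eqref{lkpsi} and \eqref{lkphi} converge and tend to $0$ as $r\downarrow0$. Integrating
\eqref{der} and using $\psi(0+)=\phi(0+)=0$ yields both formulas.
\end{proof}

\section{Growth of $M_\lambda$-populations: lifetimes and immigration}\label{secproof}

\subsection{Reduction dilates the profile}

\begin{prop}\label{dil}
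Let $W$ be an $M$-population and $\theta\in(0,1)$. Then $W^{[\theta]}$ is a population whose
model $M^{[\theta]}$ has profile $r\mapsto S(xr)$, where $x\in(0,1)$ is the unique solution of
$\psi(x)=\theta\psi(1)$.
\end{prop}

\begin{proof}
Between the two steps there may be single children and empty groups. Definitions
\eqref{transforms} and \eqref{profile} still make sense for such laws.

\emph{Colouring.} Let $x$ be the probability that the root of a tree is black. The root may be
a leaf of either colour, so $0<x<1$. Its number $N$ of black children satisfies
$\bE[(1-r)^N]=\varphi_q(1-xr)$. The event $\{N=0\}$ occurs when the root is not black or is a
black leaf. Therefore $\varphi_q(1-x)=1-x+\theta q(0)$, which is $\psi(x)=\theta\psi(1)$. The
solution is unique by Section \ref{secread}. Also,
$$\bE\big[(1-r)^N\,\big|\,\mbox{root black}\big]=\frac{\varphi_q(1-xr)-(1-x)}{x}
=1-r+\frac{\psi(xr)}{x}.$$
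Call this conditional law $q^\bullet$. Given the root's lifetime and the number and colours of
its children, the subtrees of the black children are independent coloured trees conditioned to
have a black root. By the branching property, the black individuals of a tree with a black
root form a $\GW(q^\bullet,\kappa)$-tree.

The trees of the bush and of each group are retained independently with probability $x$. So
colouring replaces $\psi(r)$, $\phi(r)$ and $\beta$ by $\psi(xr)/x$, $\phi(xr)$ and $x\beta$,
and leaves $\kappa$ and $\chi$ unchanged. The profile becomes $S(xr)$.

\emph{Merging.} In a $\GW(q^\bullet,\kappa)$-tree, follow the line of descent from the root to
the first individual whose offspring number is not $1$. This is a sequence of independent
trials with success probability $\alpha=1-q^\bullet(1)\ge q^\bullet(0)>0$. The merged root thus
has a lifetime with law $\kappa^{(\alpha)}$ and an independent offspring number with law
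$q^\bullet$ conditioned to differ from $1$. Given these, its children start independent
$\GW(q^\bullet,\kappa)$-trees, which are merged in the same way. So the merged tree has the
branching property. The term $k=1$ of $\sum_kq^\bullet(k)\big((1-r)^k-(1-r)\big)$ vanishes, so
the conditioning divides this transform by $\alpha$. By \eqref{geo}, $U_\kappa$ is multiplied
by $\alpha$. Their product is unchanged.

Waiting for the next nonempty group is likewise a sequence of independent trials, now with
success probability $\phi(x)>0$, and it starts afresh after each success. A group of size $k=0$
contributes $1-(1-r)^k=0$ to the transform of the group size. So this transform is divided by
the success probability and $U_\chi$ is multiplied by it. Again the product is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The implication ${\rm(i)}\Rightarrow{\rm(ii)}$ is trivial.

\medskip\noindent
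${\rm(ii)}\Rightarrow{\rm(iii)}$ \emph{and uniqueness.} Let $\lambda>1$ and let $S_\lambda$ be
the profile of $M_\lambda$. Proposition \ref{dil}, applied to $M_\lambda$, gives a number
$\ell=1/x>1$ with
$$S(r)=S_\lambda(r/\ell)\quad(0<r\le1),\qquad \psi_\lambda(1)=\lambda\psi_\lambda(1/\ell).$$
Thus $\psi$ and $\phi$ are positive multiples of $\psi_\lambda(\cdot/\ell)$ and
$\phi_\lambda(\cdot/\ell)$. This continues them analytically to $(0,2\ell)$, and by the
identity theorem the continuations for different $\lambda$ agree. They satisfy \eqref{signs} on
$(0,\ell]$, and
\begin{equation}\label{up}
S_\lambda(r)=S(\ell r)\quad(0<r\le1),\qquad \psi(\ell)=\lambda\psi(1).
\end{equation}
Since $\psi'''\le0$, we have $\psi''\le\psi''(1)=2q(2)\le2$ on $[1,\ell]$. Taylor's formula
gives
$$\lambda q(0)=\psi(\ell)\le1+(\ell-1)+(\ell-1)^2\le\ell^2 .$$
Hence $\ell\to\infty$ as $\lambda\to\infty$. So \eqref{signs} holds on $(0,\infty)$, and Lemma
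\ref{bern} gives $({\rm C}_q)$ and $({\rm C}_\eta)$.

By \eqref{up} and Lemma \ref{read}, $\ell=\ell_\lambda$ and $M_\lambda$ is given by
\eqref{family}. This proves uniqueness, since in (i) the models with $\lambda<1$ must be
$M^{[\lambda]}$. As $\lambda$ runs through $(1,\infty)$, so does $\ell_\lambda$. Then
$\psi'(\ell_\lambda)$ takes every value in $(1,\psi'(\infty))$, and $\phi(\ell_\lambda)$ every
value in $(1,\phi(\infty))$. Now \eqref{family} and \eqref{div} give $({\rm C}_\kappa)$ and
$({\rm C}_\chi)$.

\medskip\noindent
${\rm(iii)}\Rightarrow{\rm(i)}$. Let $\lambda>0$ and $\ell=\ell_\lambda$, so that $\psi(\ell)$,
$\psi'(\ell)$ and $\phi(\ell)$ are positive. We check that \eqref{family} defines a model. The
functions
$$s+\frac{\psi(\ell(1-s))}{\ell\psi'(\ell)}\qquad\mbox{and}\qquad
1-\frac{\phi(\ell(1-s))}{\phi(\ell)}$$
are holomorphic for $|s|<1$ and tend to $1$ as $s\uparrow1$. The first has a positive constant
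term and no linear term, and the second has no constant term. All other coefficients are
nonnegative by \eqref{signs}. So these are the generating functions of admissible laws
$q_\lambda$ and $\eta_\lambda$. By Lemma \ref{bern}, $\phi(\ell)<\phi(\infty)$, and either
$\psi'(\ell)<\psi'(\infty)$ or $\psi'(\ell)=1$. Hence $\chi_\lambda$ and $\kappa_\lambda$ exist
by \eqref{div}, $({\rm C}_\chi)$ and $({\rm C}_\kappa)$.

Clearly $M_1=M$, and $M_\lambda$ has profile $S(\ell_\lambda r)$. For $\mu<\lambda$, the
equation $\psi_\lambda(x)=(\mu/\lambda)\psi_\lambda(1)$ is solved by $x=\ell_\mu/\ell_\lambda$.
By Proposition \ref{dil}, $M_\lambda^{[\mu/\lambda]}$ has profile
$S(\ell_\lambda xr)=S(\ell_\mu r)$, so it equals $M_\mu$.

\medskip\noindent
\emph{The coupling.} Let $P_\lambda$ be the law of an $M_\lambda$-population whose leaves carry
independent uniform labels in $(0,\lambda]$. Let $R_\mu$ be the deterministic reduction in which
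the black leaves are those with labels at most $\mu$, and these leaves keep their labels. For
$\mu\le\lambda$ we have $R_\mu R_\lambda=R_\mu$. Under $P_\lambda$ the leaves are black
independently with probability $\mu/\lambda$ and, given the coloured population, the black
labels are independent and uniform in $(0,\mu]$. So $R_\mu$ maps $P_\lambda$ to $P_\mu$.

It follows that the laws of $(R_1V,\ldots,R_nV)$ for $V\sim P_n$, $n\ge1$, form a projective
sequence. Labelled populations are coded by countably many real coordinates and form a standard
Borel space. Kolmogorov's extension theorem therefore gives $V_n\sim P_n$ on one probability
space with $V_n=R_nV_{n+1}$ for all $n$. Put $V_\lambda=R_\lambda V_n$ for any $n\ge\lambda$.
Then $V_\lambda\sim P_\lambda$ and $V_\mu=R_\mu V_\lambda$ for all $\mu<\lambda$. Forgetting the
labels gives $(W_\lambda)$.\hfill$\square$

\section{Bushes, forests and level zero}\label{seccor}

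\subsection{Proof of Corollaries \ref{life} and \ref{imm}}

By Proposition \ref{dil} and Lemma \ref{read}, reduction acts on the parameters by
\eqref{family} with $\ell=x$, and $x$ depends only on $q$ and $\theta$. So it is well defined
on each list of parameters in the corollaries. It fixes $\eta=\delta_1$, for which $\phi(r)=r$.
Since $U_{\Exp(c)}(s)=c/s$, exponential laws remain exponential, and by \eqref{div} they are
$\alpha$-divisible for every $\alpha$. Their rates, and $\beta$, are multiplied by positive
factors that depend only on $q$, $\eta$ and $\theta$.

Complete the given list to a model $M$, using $\delta_1$ for a missing $\eta$, exponential laws
for a missing $\kappa$ or $\chi$, and any value for a missing $\beta$. The added entries satisfy
their conditions in (iii). If the list is the reduction of another list, complete that one in
the same way, dividing the added rates and $\beta$ by the above factors. The resulting model
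reduces to $M$. So a consistent family of lists gives (ii) for $M$, and Theorem \ref{main}
yields necessity and uniqueness. Sufficiency and the coupling follow from Theorem \ref{main} by
discarding the added entries. The dependence on the parameters is displayed in \eqref{family},
where $\ell_\lambda$ depends only on $q$.\hfill$\square$

\medskip
The same argument for the lists $q$ and $(q,\Exp(c),\beta)$ gives the theorem of Duquesne and
Winkel, as stated in \cite[Theorem 1]{CaW}.

\begin{rem}
In \cite[Theorem 3]{CaW} the drift in \eqref{lkphi} is printed as a real number. It must be read
as nonnegative, which is what the proof there produces. Indeed, a Poisson law of mean $1$
conditioned to be at least $2$ has $\phi(r)=(1-e^{-r}-r/e)/(1-2/e)$, of the form \eqref{lkphi}
with $d<0$. It is not a reduction, because a reduced group has size $1$ with positive
probability.
\end{rem}

\subsection{The level $\lambda=0$}\label{seczero}

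The families in \cite{CaW} are indexed by $\lambda\ge0$, although colouring is defined there
only for $0<\theta<1$. If $\theta=0$ means that nothing is black, then $W_0$ is empty and there
is nothing to prove. The formulas in \cite{CaW,DuW} correspond instead to the limit
$\theta\downarrow0$, which keeps the backbone of a supercritical tree. We check that our results
extend to level $0$ with this convention too.

Call an individual of $V_\lambda$ black at level $0$ if it is black at every level $\mu>0$, and
let $W_0$ be the resulting reduction. It does not depend on $\lambda$. The root of a tree of
$V_\lambda$ is black at level $0$ with probability
$$x=\lim_{\mu\downarrow0}\ell_\mu/\ell_\lambda=\gamma/\ell_\lambda .$$
Here $1-\gamma$ is the smallest fixed point of $\varphi_q$, so $\gamma>0$ exactly when $q$ is
supercritical. If $\gamma=0$, then $W_0$ is almost surely empty, so $\beta_0=0$, no immigrants
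arrive, and the other parameters play no role.

Let $\gamma>0$. No leaf is black at level $0$. Any other individual is black at level $0$
exactly when one of its finitely many children is. The colouring and merging steps in the proof
of Proposition \ref{dil} therefore apply with this $x$, provided that $\alpha>0$. Now
$\alpha=1-q^\bullet(1)=\psi_\lambda'(x)=\psi'(\gamma)/\psi'(\ell_\lambda)$. This is positive
because $\psi(0)=\psi(\gamma)$ and, by Lemma \ref{bern}, $\psi$ is strictly convex. Hence $W_0$
has profile $S(\gamma r)$, and its parameters are given by \eqref{family} with $\ell_0=\gamma$.
The only difference from positive levels is that $q_0(0)=0$.

\begin{thebibliography}{9}

\bibitem{CaW} X.~Cao and M.~Winkel.
Growth of Galton-Watson trees: immigration and lifetimes.
arXiv:1004.3061, 2010.

\bibitem{DuW} T.~Duquesne and M.~Winkel.
Growth of L\'evy trees.
\emph{Probab. Theory Related Fields} 139, 2007. arXiv:math/0509518.

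\bibitem{DuW2} T.~Duquesne and M.~Winkel.
Hereditary tree growth and L\'evy forests.
\emph{Stochastic Process. Appl.} 129, 2019. arXiv:1211.2179.

\bibitem{Fel} W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition.
Wiley, 1971.

\bibitem{KMM} L.~B. Klebanov, G.~M. Maniya and I.~A. Melamed.
A problem of Zolotarev and analogs of infinitely divisible and stable distributions in a scheme
for summing a random number of random variables.
\emph{Theory Probab. Appl.} 29, 1984.

\bibitem{Nev} J.~Neveu.
Arbres et processus de Galton-Watson.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22, 1986.

\bibitem{PiW} J.~Pitman and M.~Winkel.
Growth of the Brownian forest.
\emph{Ann. Probab.} 33, 2005.

\bibitem{Ren} A.~R\'enyi.
A characterization of the Poisson process (in Hungarian).
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 1, 1956.

\bibitem{Yan} N.~Yannaros.
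The inverses of thinned renewal processes.
\emph{J. Appl. Probab.} 25, 1988.

\end{thebibliography}

\end{document}
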